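\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\bv}[1]{{\boldsymbol #1}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Thermodynamic limit and local variational formula for the cumulant
generating function of time-averaged current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cumulant generating function of the time-averaged current of interacting
Brownian particles is considered in the thermodynamic limit. For a finite system,
Nemoto and Sasa expressed it through a variational principle whose optimal force
couples all the particles and changes with the system size. We prove that the
cumulant generating function per particle converges at fixed density. The limit
obeys the same variational principle, with the extra force restricted to smooth,
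time-independent forces of finite range that do not depend on the system size. Its
derivative is the limit of the mean velocities produced by such forces. The results
hold in every dimension, for every smooth finite-range pair potential and every
smooth periodic driving force, at arbitrary density and bias. The limit per volume
is also shown to be concave in the density. As an application, we show that there
is a first-order dynamical transition at zero bias for every density, unless the
mean velocity is independent of the density.
\end{abstract}

\maketitle

\section{Introduction}

The free energy of a large equilibrium system with short-range interactions is
proportional to its size, and the coefficient is a property of the material
\cite{Ruelle}. The same coefficient describes rare fluctuations. For a magnet at
temperature $T$ in a field $H$, the cumulant generating function of the
magnetization per spin satisfies
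\begin{equation}
g'(h)=m(H+Th)
\label{eq}
\end{equation}
away from phase transitions, where $m$ is the mean magnetization per spin. Two
facts make (\ref{eq}) a statement of thermodynamics. The function $g$ exists in the
limit of infinite size, and the modification of the system on the right-hand side
is local and is the same for all sizes.

Nemoto and Sasa \cite{NS} found a counterpart of (\ref{eq}) for the time-averaged
current of driven Brownian particles. The cumulant generating function is the
maximum of a stationary average over extra forces, and its derivative is the mean
current under the maximizing force. This formula belongs to the stochastic control
representations of principal eigenvalues \cite{Holland}. It has since been developed
for general Markov processes and identified with the dynamics conditioned on a rare
current \cite{CT,JS}. It has also been used for numerical sampling \cite{NS14} and
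for bounds on fluctuations \cite{DS}.

These formulas concern a system of fixed size, and they provide neither of the two
facts above. The optimal force is a function of all $N$ positions, and it is
long-ranged in known examples \cite{PSS,DJ}. Numerical studies of large systems
optimize over restricted families of forces \cite{DL,YTR}, which gives lower bounds.
Exact results for large systems are available for integrable lattice gases
\cite{DerLeb}. Macroscopic fluctuation theory treats driving and bias of the order
of the inverse system size \cite{BD04,MFT}; there, Bertini, Gabrielli and Landim
\cite{BGL} established the limit for the weakly asymmetric exclusion process. In
control theory, limits are known for mean-field interactions \cite{ADRU}. Jackson
and Lacker \cite{JL} bounded the loss caused by one-body controls for convex costs.
Their bound becomes small when each agent has many weak couplings, but not when it
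has a bounded number of strong ones. For Brownian particles with short-range
interactions at fixed density and fixed bias, we know of no proof that the limit
exists or that local forces can reach it.

The usual argument for the free energy, which divides the system by walls, fails
here. Walls make the time-averaged current vanish, so they change its cumulant
generating function by an amount proportional to the volume. There is also no a
priori bound on the local density in the biased dynamics, and hence none on the
force acting on a particle.

In this paper, we establish both facts for the model of Ref.~\cite{NS} with
identical particles and a smooth finite-range pair potential. The main results are
(\ref{limit}), (\ref{local}) and (\ref{derivative}). They require no weak coupling,
no small bias and no stability condition on the potential. The derivation joins
independent copies of a small system, after conditioning them so that the forces
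across their boundaries almost agree. Patching of configurations with a prescribed
flux is familiar from random surfaces and dimer models \cite{Sheffield}, and
conditioning on a variable of small entropy is used in mean-field approximations
\cite{Eldan}. We borrow these two general ideas, as well as the forward-backward
martingale method of Lyons and Zheng \cite{LZ}.

Section \ref{model} defines the model and recalls the formula for finite systems.
Section \ref{main} states the results and then derives them. Section \ref{remarks}
comments on their meaning, Section \ref{appl} gives two applications, and Section
\ref{concl} lists what remains open. Three technical parts of the derivation are
placed in the Appendices.

\section{Model}
\label{model}

Let $N$ identical particles move on the torus $(\R/L\Z)^d$, where $d\ge1$ and $L$ is
an integer. Their positions are written as $\bv x=(r_1,\dots,r_N)$. We choose units
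in which the temperature, the friction constant and the period of the external field
are equal to one. The equations of motion are
\begin{equation}
dr_i=F_i(\bv x)\,dt+\sqrt2\,dB_i,\qquad
F_i(\bv x)=f(r_i)+\sum_j K(r_i-r_j),
\label{langevin}
\end{equation}
with independent standard Brownian motions $B_i$. The external force $f$ is any
smooth ($C^\infty$) vector field with period $\Z^d$, for example a uniform drive plus
the force from a periodic potential. The pair force is $K=-\nabla U$, where $U$ is
smooth, even, and zero outside $[-R,R]^d$. On the torus, $K$ is summed over periodic
images. Since $K$ is odd, we have $K(0)=0$ and
\begin{equation}
\sum_iF_i=\sum_if(r_i).
\label{cancel}
\end{equation}
Distances between positions are measured in the maximum norm. A $d$-dimensional
vector that is combined with a bold-face vector acts on every particle, as in
$h\cdot\bv F=\sum_ih\cdot F_i$.

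The time-averaged total current is $V=\tau^{-1}\sum_i\int_0^\tau dr_i$. For a bias
$h\in\R^d$, its scaled cumulant generating function is
\begin{equation}
G_{L,N}(h)=\lim_{\tau\to\infty}\frac1\tau\log\bra e^{\tau h\cdot V}\ket .
\end{equation}
Adding a smooth extra force $\bv w(\bv x)$ to $\bv F$ gives a modified system. It has
a unique stationary state, whose averages we denote by $\bra\cdot\ket^{\bv w}$. In
particular, $\bra V\ket^{\bv w}=\bra\sum_i(F_i+w_i)\ket^{\bv w}$. The variational
function of Ref.~\cite{NS} is
\begin{equation}
\Phi_{L,N}(h,\bv w)=h\cdot\bra V\ket^{\bv w}-\tfrac14\bra|\bv w|^2\ket^{\bv w}.
\end{equation}

We use the following results of Ref.~\cite{NS}. Let $\psi>0$ be the principal
eigenfunction of the tilted generator. It is smooth and unique up to a factor. The
force $\bv u=2h+2\nabla\log\psi$ satisfies
\begin{equation}
G_{L,N}=\tfrac12\bv F\cdot\bv u+\tfrac14|\bv u|^2+\tfrac12\nabla\cdot\bv u ,
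\label{HJ}
\end{equation}
and for every smooth $\bv w$,
\begin{equation}
G_{L,N}(h)=\Phi_{L,N}(h,\bv w)+\tfrac14\bra|\bv w-\bv u|^2\ket^{\bv w}.
\label{NSid}
\end{equation}
Thus $G_{L,N}=\max_{\bv w}\Phi_{L,N}$. From (\ref{cancel}), the choice $\bv w=2h$
and the inequality $h\cdot w_i-|w_i|^2/4\le|h|^2$, we obtain
\begin{equation}
\bigl|G_{L,N}(h)/N-|h|^2\bigr|\le|h|\sup|f| .
\label{rough}
\end{equation}

\section{Main results}
\label{main}

We call an extra force \emph{local} if it has the following form. A fraction
$\alpha\in[0,1)$ is fixed, and the first $\lfloor\alpha N\rfloor$ particles are given
a tag, which has no effect on $\bv F$. The force $w_i$ is a smooth function of the
positions and tags of the particles within a fixed distance of $r_i$. It is invariant
under integer translations and under relabelings that preserve the tags. The fraction,
the range and the function do not depend on time, on $L$ or on $N$.

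We write $\lim_\rho$ for the limit $L\to\infty$ with $N/L^d\to\rho$. Let $\rho>0$ and
$h\in\R^d$ be arbitrary. Our first result is that
\begin{equation}
g(\rho,h)=\lim\nolimits_\rho\frac{G_{L,N}(h)}N
\label{limit}
\end{equation}
exists. The second is the local variational formula
\begin{equation}
g(\rho,h)=\sup_{\bv w\ {\rm local}}\ \liminf\nolimits_\rho\frac{\Phi_{L,N}(h,\bv w)}N .
\label{local}
\end{equation}
In other words, for every $\epsilon>0$ a single finite-range force gives
$\Phi_{L,N}\ge G_{L,N}-\epsilon N$ in all sufficiently large systems.

Next, let $\bv w^{(1)},\bv w^{(2)},\dots$ be any maximizing sequence in (\ref{local}).
Let $v^{(l)}$ be any limit point, under $\lim_\rho$, of the mean velocity
$\bra V\ket^{\bv w^{(l)}}/N$. Then $(v^{(l)})$ is bounded, and its limit points are
subgradients of the convex function $g(\rho,\cdot)$ at $h$. Wherever this function is
differentiable,
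\begin{equation}
\frac{\partial g(\rho,h)}{\partial h}=\lim_{l\to\infty}v^{(l)} .
\label{derivative}
\end{equation}
This is the counterpart of (\ref{eq}).

We also obtain the finite-size bound
\begin{equation}
\frac{G_{L,N}(h)}N\le g(N/L^d,h)+CL^{-1/4}.
\label{finite}
\end{equation}
Finally, $g$ is non-increasing and locally Lipschitz in $\rho$, and the value per
volume, $\rho\,g(\rho,h)$, is concave in $\rho$.

Here and below, $C$ denotes constants that depend only on $d$, $f$, $U$ and on compact
ranges of $h\in\R^d$ and $\rho\in(0,\infty)$.

\subsection{Derivation}

\subsubsection{Plans}

It is convenient to allow forces with memory at intermediate stages. A \emph{plan} for
$n$ particles, on a torus or in $\R^d$, is a process $d\bv x=\bv b\,dt+\sqrt2\,d\bv B$
on $[0,\tau]$. Here $\bv B$ is a Brownian motion in some filtration, $\bv b$ is adapted
to it, and the energy $\E\int|\bv b|^2dt$ is finite. The \emph{value} of the plan is
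\begin{equation}
\mathcal V=\E\int_0^\tau\Bigl[h\cdot\bv b-\tfrac14|\bv b-\bv F(\bv x)|^2\Bigr]dt .
\end{equation}
It is a sum of contributions of single particles. We need four facts.

(a) On a torus, It\^o's formula for $\log\psi$ and (\ref{HJ}) give
\begin{equation}
\mathcal V=G\tau+\E\log\frac{\psi(\bv x(0))}{\psi(\bv x(\tau))}
-\tfrac14\E\int_0^\tau|\bv b-\bv F-\bv u|^2dt
\le G\tau+\log\frac{\max\psi}{\min\psi}.
\label{planupper}
\end{equation}

(b) From (\ref{cancel}), every plan satisfies
\begin{equation}
\mathcal V\le Cn\tau-\tfrac18\E\int_0^\tau|\bv b-\bv F|^2dt .
\label{energy}
\end{equation}

(c) If the probability is replaced by one of finite relative entropy $\mathcal H$, then
$\sqrt2\bv B$ acquires a drift $\bv\beta$ with
$\frac14\E\int|\bv\beta|^2dt\le\mathcal H$ \cite{Follmer}. Let $Z$ be a function of the
path with finitely many values and Shannon entropy $H(Z)$. Conditioning a plan of
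bounded drift on the value of $Z$ therefore gives a plan with drift $\bv b+\bv\beta$.
On average over $Z$,
\begin{equation}
\tfrac14\E\int|\bv\beta|^2dt\le H(Z),\qquad \E\int\bv y\cdot\bv\beta\,dt=0,
\label{cond}
\end{equation}
for every bounded $\bv y$ adapted to the original filtration; see also Ref.~\cite{Yor}.
The second relation holds because $\int\bv y\cdot\bv\beta\,dt$ is the difference of two
stochastic integrals of mean zero, one for each Brownian motion.

(d) In any given time, particles starting in a bounded set can be \emph{transferred} to
any bounded probability density of compact support. The transfer has bounded paths and
bounded energy, and its end point is independent of its starting point. To construct
it, kill a Brownian motion when it leaves a cube containing the origin and the support
in its interior. Reweight it by the target density divided by the Dirichlet heat kernel.
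This weight is bounded, so (c) applies. A constant drift removes the starting point. In
particular, one particle can be sent in unit time to the uniform distribution on a cube
of side $\eta\le1$ at distance $\lambda$. It stays within distance one of a straight
segment, and the energy is at most $C(1+\lambda^2+\log\eta^{-1})$.

\subsubsection{Reduction to two propositions}

A \emph{droplet} is a plan for $k$ particles in $\R^d$, of integer duration $\tau$, with
two properties. First, $\bv x(0)$ has a bounded density, and $\bv x(\tau)$ has the law of
$\bv x(0)+D$ for some $D\in\Z^d$. Second, with $v=D/\tau$, all particles stay in the
moving cube $vt+[R+4,A-R-4]^d$. We call $k/A^d$ the \emph{density} of the droplet and
$\phi=\mathcal V/(k\tau)$ its \emph{rate}. By (\ref{energy}), $\phi\le C$. Since
$kD=\E\int\sum_ib_i\,dt$, (\ref{cancel}) and (\ref{energy}) also show that
\begin{equation}
\phi\ge-C\quad\text{implies}\quad|v|\le C .
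\label{vbound}
\end{equation}

\medskip\noindent\textbf{Proposition 1.}
\emph{Let $\ell$ be a large integer and $\rho/2\le n/\ell^d\le2\rho$. There are droplets
of density $\rho$, with arbitrarily large $k$, such that}
\[
\phi\ge G_{\ell,n}/n-C\ell^{-1/4}-C(\rho-n/\ell^d)_+ .
\]

\noindent\textbf{Proposition 2.}
\emph{Take a droplet of density $\rho$ and rate $\phi\ge-C$, with $k$ larger than a
constant. There is a local force with
$\liminf_\rho\Phi_{L,N}/N\ge\phi-C/\log k$.}
\medskip

Combining the propositions with (\ref{NSid}) and (\ref{rough}), and letting
$k\to\infty$, we obtain
\begin{equation}
\liminf\nolimits_\rho\frac{G_{L,N}}N\ge
\sup_{\bv w\ {\rm local}}\liminf\nolimits_\rho\frac{\Phi_{L,N}}N\ge
\frac{G_{\ell,n}}n-C\ell^{-1/4}-C(\rho-n/\ell^d)_+ .
\label{key}
\end{equation}
Taking $\limsup_\rho$ in $(\ell,n)$ proves (\ref{limit}) and (\ref{local}). The choice
$\rho=n/\ell^d$ proves (\ref{finite}) for large sizes, and (\ref{rough}) covers the
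remaining ones. The limit $n/\ell^d\to\rho'$ gives
$g(\rho,h)\ge g(\rho',h)-C(\rho-\rho')_+$ for nearby densities, so $g$ is non-increasing
and locally Lipschitz. Convexity in $h$ is inherited from $G_{L,N}$.

For every $h'$, (\ref{NSid}) gives
\[
G_{L,N}(h')\ge\Phi_{L,N}(h,\bv w)+(h'-h)\cdot\bra V\ket^{\bv w}.
\]
Hence $g(\rho,h')\ge g(\rho,h)-\epsilon_l+(h'-h)\cdot v^{(l)}$, where $\epsilon_l\to0$
does not depend on $h'$. This proves the statement on subgradients and
(\ref{derivative}). Concavity in $\rho$ is derived in Appendix \ref{appC}. It remains to
prove the propositions.

\subsubsection{From a torus to a droplet}

Put $S=\ell^{2d+3}$ and $\delta=\ell^{-1/4}$. The following statement is proved in
Appendix \ref{appA}.

\medskip\noindent\textbf{Lemma 3.}
\emph{On the torus of side $\ell$ there is a plan for $n$ particles, of duration $S$ and
value at least $S(G_{\ell,n}-Cn\delta)$, whose positions have adapted representatives
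$\tilde r_j(t)\in[-2,\ell+2]^d$ with the following properties.}

\emph{(i) The $\tilde r_j$ are continuous apart from jumps by vectors in $\ell\Z^d$. The
times and vectors of the jumps are deterministic. At time zero and just after each of
its jumps, $\tilde r_j$ lies in a deterministic cube of side $\eta\ge\ell^{-C}$. The
number $n_*$ of distinct jump times satisfies $(n_*+1)\eta\le\ell^{-d-1}$.}

\emph{(ii) For all $t$ and all $y\in\R^d\setminus(2,\ell-2)^d$, the field
$\Psi(y,t)=\sum_jK(y-\tilde r_j(t))$ differs from a deterministic function by at most
$C\delta$. Here $K$ is not periodized.}
\medskip

To prove Proposition 1, take an independent copy of this plan for each $a\in\Z^d$. We
call $\ell a+\tilde r^{\,a}_j(t)$ the position of the \emph{slot} $(a,j)$. One particle
is placed uniformly and independently in the initial cube of each slot, and it follows
the continuous increments of its slot. When $\tilde r_j$ jumps by $-\ell\nu$, the
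particle in slot $(a,j)$ is handed over to slot $(a+\nu,j)$, for all $a$.

By (i), the old slot before the jump and the new slot after it lie in the same cube of
side $\eta$. Each particle therefore stays within $\ell^{-d-1}$ of its slot. The driving
Brownian motions are only permuted in a deterministic way, so any finite set of these
particles forms a plan.

The force on slot $(a,i)$, computed from the positions of all slots, is
\[
f(\tilde r^{\,a}_i)+\sum_{a'}\Psi^{a'}\bigl(\tilde r^{\,a}_i+\ell(a-a'),t\bigr).
\]
The force in copy $a$ on the torus is the same expression with every $\Psi^{a'}$ replaced
by $\Psi^a$. At most $3^d$ terms contribute, and for $a'\ne a$ the argument lies outside
$(2,\ell-2)^d$. By (ii), the two forces differ by at most $C\delta$. Replacing the slots
by the particles changes each force by at most $Cn\ell^{-d-1}\le C\delta$. By
(\ref{rough}) and (\ref{energy}), each copy has $\E\int|\bv b-\bv F|^2dt\le CnS$. The
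Schwarz inequality now shows that the value per copy is still at least
$S(G_{\ell,n}-Cn\delta)$.

At time $S$, we transfer the particle in slot $(a,j)$, in unit time, to the uniform
distribution on the initial cube of slot $(a,j+1)$, with $j$ counted modulo $n$. Each
particle has at most $Cn$ neighbors. By (d), the loss of value per copy is at most
$Cn(\ell^2+n^2)\le CnS/\ell$. This completes one round.

We perform $n$ rounds with fresh copies. Each particle then carries every index $j$
exactly once, so all particles have the \emph{same} total shift of $a$. After the time
$\tau=n(S+1)$, the law of the labeled particles is the initial law translated by a common
vector $D\in\ell\Z^d$. A particle that starts in copy $a$ stays within a deterministic
distance of $\ell a+vt$, where $v=D/\tau$. The $n$ particles that start in a given copy
carry different indices at all times, and the construction is invariant under shifts of
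$a$. Their value per particle and unit time is thus at least $G_{\ell,n}/n-C\delta$.

Now keep only the particles that start in $a\in\{1,\dots,M\}^d$, with unchanged drifts.
They stay in a moving cube of side $M\ell+O(1)$, where $O(\cdot)$ refers to
$M\to\infty$ at fixed $\ell$. The forces change only on $O(M^{d-1})$ particles, and only
by bounded amounts. After an integer translation, we have a droplet of rate at least
$G_{\ell,n}/n-C\delta-O(1/M)$. By (\ref{vbound}), $|v|\le C$.

It remains to adjust the density. Put $\epsilon=\delta+(\rho-n/\ell^d)_+$ and
\[
k=\max\bigl\{nM^d,\lceil\rho(1+\epsilon)^d(M\ell)^d\rceil\bigr\},\qquad
A=(k/\rho)^{1/d}\ge(1+\epsilon)M\ell .
\]
With $\Lambda=[(1+\epsilon)^d-1](M\ell)^d$, at most $(\rho+1)\Lambda+1\le C\epsilon k$
particles are missing. The enlarged cube contains at least $\Lambda-O(M^{d-1})$ unit
cubes that respect the margin and are farther than $R$ from the original particles. We
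put at most $\lceil\rho\rceil+2$ new particles in each of them.

In the frame moving with $v$, each new particle performs stationary Brownian motion
conditioned to stay in its unit cube. Its density is a product of factors $2\cos^2$, and
its drift has bounded mean square. Each new particle contributes at least $-C$ per unit
time, so the rate decreases by at most $C\epsilon$. This proves Proposition 1.

\subsubsection{From a droplet to a local force}

The idea for Proposition 2 is to attach a droplet to each tagged particle, whose position
takes over the role of time. Fix a smooth $\zeta\ge0$, supported in $[-1,1]^d$, with
$\sum_{a\in\Z^d}\zeta(r-a)=1$. We often use that a nonnegative function $y$ on $\R^d$
with bounded second derivatives satisfies $|\nabla y|^2\le Cy$.

Permute the labels of the droplet at random. Also add to each particle an independent,
time-independent displacement with a smooth density supported near zero. If the support
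is small enough, the displacement is less than one and the rate decreases by less than
$1/\log k$. Let $p_t$ be the density of $\bv x(t)$, and let
$\bv m_t=p_t\,\E[\bv b(t)\,|\,\bv x(t)=\bv x]$. Then
$\partial_tp_t+\nabla\cdot\bv m_t=\Delta p_t$. For $z\in\R^d$, define
\begin{equation}
(q,\bv m)(\bv x|z)=\frac1\tau\sum_{a\in\Z^d}\int_0^\tau
\zeta(z-a-vt)\,(p_t,\bv m_t)(\bv x-a)\,dt,\qquad
\bv j=\bv m-\nabla_{\bv x}q-vq .
\label{qdef}
\end{equation}
These functions are smooth and invariant under joint integer translations. For each $z$,
$q(\cdot|z)$ is a symmetric probability density under which all $k$ particles lie in
$z+[R+2,A-R-2]^d$. Both $\bv m$ and $\bv j$ vanish wherever $q$ does. Moreover,
\begin{gather}
v\cdot\nabla_zq+v\cdot\nabla_{\bv x}q+\nabla_{\bv x}\cdot\bv j=0,\label{q1}\\
\int\frac{|\nabla_zq|^2}q\,d\bv x\le C,\label{q2}\\
\int_{[0,1]^d}dz\int\Bigl[h\cdot\bv m-\frac{|\bv m-\bv Fq|^2}{4q}\Bigr]d\bv x
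\ge k\Bigl(\phi-\frac1{\log k}\Bigr).\label{q3}
\end{gather}
For (\ref{q1}), integrate $\partial_t[\zeta(z-a-vt)p_t(\bv x-a)]$ over $t$ and sum over
$a$. The boundary terms cancel because $p_\tau(\bv x)=p_0(\bv x-D)$. The bound (\ref{q2})
follows from the Schwarz inequality and $|\nabla\zeta|^2\le C\zeta$. The bound (\ref{q3})
is Jensen's inequality, since the integrand is concave and homogeneous of degree one in
$(q,\bv m)$, and $\int\zeta=1$.

Choose $\alpha=1/[\rho(A+\sqrt A)^d]\le1/k$. Denote the positions of the
$N_0=\lfloor\alpha N\rfloor$ tagged particles by $z_s$. Let $\chi=1-1_{[0,A]^d}*\zeta$.
It vanishes on $[1,A-1]^d$, equals one outside $[-1,A+1]^d$, and satisfies
$\int(1-\chi)=A^d$. We set
\begin{equation}
(q_s,\bv j_s)=A^{dk}\sum_J(q,\bv j)(\bv x_J|z_s)\prod_{i\notin J}\chi(r_i-z_s).
\end{equation}
Here $J$ runs over the sets of $k$ untagged particles, the product runs over the other
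untagged particles, and $\bv j(\bv x_J|z_s)$ has components only for the particles in $J$.

Let $\omega_\lambda$ be a smooth cutoff with values in $[0,1]$, equal to one on
$[-\lambda,\lambda]^d$ and to zero outside $[-\lambda-1,\lambda+1]^d$, with derivatives
bounded uniformly in $\lambda$. Let $\vartheta$ be smooth with values in $[0,1]$, with
$\vartheta(0)=1$ and $\vartheta=0$ on $[1,\infty)$. With $\Gamma=(\log k)^2$, define
\begin{equation}
\theta_s=\vartheta\Bigl(\sum_{s'\ne s}\omega_{A+2}(z_s-z_{s'})\Bigr),\qquad
\kappa_s=e^{\Gamma\theta_s^2}-1,\qquad
W=\sum_s\Bigl(\sum_{s'\ne s}\omega_1(z_s-z_{s'})\Bigr)^2 .
\end{equation}
If $\kappa_s>0$, the cube $z_s+[-1,A+1]^d$ is disjoint from the corresponding cubes of
all other tagged particles. The term $W$ keeps the tagged particles from crowding. Our
extra force is $\bv w=\bv b-\bv F$, where
\begin{equation}
P\propto e^{-W}\prod_s(1+\kappa_sq_s),\qquad
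\bv b=v+\nabla\log P+\sum_s\frac{\kappa_s\bv j_s}{1+\kappa_sq_s}.
\label{force}
\end{equation}
It is smooth, has range at most $2A+6$, and involves neither $L$ nor $N$. Thus it is
local.

We check that $P$ is the stationary density. The probability current is
\[
P\bv b-\nabla P=vP+\sum_sP_s\bv j_s,\qquad P_s=\frac{\kappa_sP}{1+\kappa_sq_s}.
\]
The operator $v\cdot\nabla$ generates a common translation of all particles. It
annihilates $W$, $\kappa_s$ and the factors $\chi$, so
$v\cdot\nabla P=\sum_sP_s\,v\cdot\nabla q_s$. Because the cubes are disjoint, $P_s$ is
locally independent of the particles on which $\bv j_s$ acts. The divergence of the
current is therefore $\sum_sP_s(v\cdot\nabla q_s+\nabla\cdot\bv j_s)$, which vanishes by
(\ref{q1}).

To estimate $\Phi_{L,N}$, we expand the product in (\ref{force}) as $P=\sum_{I,J}P_{I,J}$,
where
\begin{equation}
P_{I,J}\propto e^{-W}\prod_{s\in I}\Bigl[\kappa_sA^{dk}q(\bv x_{J_s}|z_s)
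\prod_{i\notin J_s}\chi(r_i-z_s)\Bigr].
\end{equation}
Here $I$ is a set of tagged particles and $J=(J_s)_{s\in I}$. We regard $P_{I,J}$ as the
joint law of the configuration and of $(I,J)$, and write $\bra\cdot\ket$ for its averages.
The particles in the sets $J_s$ are called \emph{captured}, and the other untagged
particles \emph{free}.

Given $I$, $J$ and the tagged positions $\bv z$, the group $J_s$ has density
$q(\cdot|z_s)$ and is farther than $R$ from all other particles. The free particles are
independent, with density $\prod_{s\in I}\chi(r-z_s)/(L^d-|I|A^d)$. Integrating out the
untagged particles and summing over $J$, we find that the law of $(\bv z,I)$ is
proportional to
\begin{equation}
e^{-W}\,\pi_{|I|}\prod_{s\in I}\kappa_s .
\label{marginal}
\end{equation}
Here $\pi_l$ is the probability that $l$ disjoint sets of volume $A^d$ each receive
exactly $k$ out of $N-N_0$ independent uniform points.

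The drift $\bv b$ is the conditional expectation, given the configuration, of a vector
$\hat{\bv b}$. This vector equals $\bv m/q$ on each captured group, and
$v+\nabla_i\log P_{I,J}$ on each other particle $i$. Jensen's inequality gives
\[
\Phi_{L,N}(h,\bv w)\ge\bra h\cdot\hat{\bv b}-\tfrac14|\hat{\bv b}-\bv F|^2\ket .
\]
The law (\ref{marginal}) is invariant under all real translations, so $z_s$ is uniform
given $s\in I$. By (\ref{q3}), the captured particles contribute at least
$k\bra|I|\ket(\phi-1/\log k)$. Appendix \ref{appB} shows that, for large $L$,
\begin{equation}
\Bigl\bra\sum_{i\ {\rm not\ captured}}
\bigl(1+|F_i|^2+|\nabla_i\log P_{I,J}|^2\bigr)\Bigr\ket\le\frac{CN}{\log k}.
\label{rest}
\end{equation}
Since $|v|\le C$ and $|\phi|\le C$, we conclude that $\Phi_{L,N}\ge N(\phi-C/\log k)$.
This proves Proposition 2.

\section{Remarks on the local variational formula}
\label{remarks}

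\subsection{Relation to the optimal force}

Formula (\ref{local}) does not assert that the exact optimal force $\bv u$ has a short
range. Together with (\ref{NSid}), it says that for every $\epsilon>0$ some local force
satisfies
\begin{equation}
\limsup\nolimits_\rho\frac1N\bra|\bv w-\bv u|^2\ket^{\bv w}\le\epsilon .
\end{equation}
By Girsanov's theorem, $\frac14\bra|\bv w-\bv u|^2\ket^{\bv w}$ is the relative entropy
per unit time of the locally forced process with respect to the exact driven process of
Ref.~\cite{CT}. This entropy can thus be made arbitrarily small per particle, also at a
dynamical phase transition.

\subsection{Relation to additivity}

Propositions 1 and 2 show that $g(\rho,h)$ is the upper limit, as $k\to\infty$, of the
best rate of a droplet of density $\rho$. A container at rest suppresses the current, but
a container moving at a suitable constant velocity loses nothing per particle in this
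limit. Containers with the same velocity can be placed side by side, and their values add.
This is a microscopic additivity property of interacting particles at fixed $h$. It
differs from the additivity principle of Ref.~\cite{BD04}, which concerns $h$ of order
$1/L$. That regime contributes $o(N)$ to $G_{L,N}$ and is not resolved by $g$.

\section{Applications}
\label{appl}

\subsection{Large deviation function of the velocity}

For a finite system, $G_{L,N}$ is a simple eigenvalue and is differentiable in $h$. By
the G\"artner--Ellis theorem \cite{DZ}, the velocity $V/N$ has the large deviation
function $I_{L,N}(v)=\sup_h[Nh\cdot v-G_{L,N}(h)]$ as $\tau\to\infty$. By (\ref{rough}),
the supremum can be restricted to a ball that does not depend on $L$ and $N$. Convex
functions that converge pointwise on $\R^d$ converge uniformly on balls. Therefore
\begin{equation}
\lim\nolimits_\rho\frac{I_{L,N}(v)}N=\sup_h\,[h\cdot v-g(\rho,h)]
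\qquad\text{for every }v\in\R^d .
\end{equation}
By (\ref{local}), this function is determined by stationary averages under local forces.

\subsection{Dynamical transition at zero bias}

Let $\bar v(\rho)$ be any limit point, under $\lim_\rho$, of the mean velocity without an
extra force. The choice $\bv w=0$ gives $g(\rho,h)\ge h\cdot\bar v(\rho)$, and
$g(\rho,0)=0$. Suppose that $g(\rho_0,\cdot)$ is differentiable at $h=0$ for one density
$\rho_0$, with gradient $v_0$.

For $\rho\ge\rho_0$, monotonicity gives $g(\rho_0,h)\ge h\cdot\bar v(\rho)$ for all $h$.
Hence $\bar v(\rho)=v_0$. For $\rho_1<\rho_0$, write
$\rho_0=\lambda\rho_1+(1-\lambda)\rho_2$ with $\rho_2>\rho_0$. Concavity gives
\[
\rho_0\,g(\rho_0,h)\ge h\cdot[\lambda\rho_1\bar v(\rho_1)+(1-\lambda)\rho_2v_0].
\]
The bracket must then equal $\rho_0v_0$, so that $\bar v(\rho_1)=v_0$.

We have obtained a dichotomy. \emph{Either the limiting mean velocity is the same at all
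densities, or $g(\rho,\cdot)$ is non-differentiable at $h=0$ for every density.} The first
case occurs, for example, when $f$ is constant or is the gradient of a periodic function.
The mechanism behind the second case, a traveling mixture of two densities, is known from
one-dimensional lattice gases \cite{BD06,CGP}. Here it is established in every dimension,
without a hydrodynamic assumption.

\section{Concluding remarks}
\label{concl}

We have shown that the variational formula for current fluctuations has both features of
the equilibrium relation (\ref{eq}). It defines a function of the density and the bias in
the limit of infinite size, and this function is determined by finite-range modifications
of the system that are the same for all sizes.

Several questions remain. The bound (\ref{finite}) is one-sided, so we have no estimate of
the range needed for a given accuracy. The force (\ref{force}) proves existence but is not
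meant to be efficient, and we do not know when the supremum in (\ref{local}) is attained.
The tagged fraction can be made arbitrarily small, but we have not shown that it can be
zero. We have also taken the long-time limit first and have not proved that the two limits
commute.

Our assumptions enter at definite places. The gradient form of the pair force gives the
bound (\ref{cbound}) below. Its smoothness reduces the field near a boundary to a small
number of modes, so hard cores are not covered. The cyclic exchange of slots requires
identical particles. Mixtures and under-damped dynamics need further arguments.

\appendix

\section{Proof of Lemma 3}
\label{appA}

\subsection{Oscillations in the optimal process}

Consider the stationary process on the torus of side $\ell$ with drift
$\bv b=\bv F+\bv u$ and smooth positive density $P_*$. Its value on $[0,S]$ is
$SG_{\ell,n}$. By (\ref{rough}) and (\ref{energy}), $\bra|\bv u|^2\ket\le Cn$. The local
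mean velocity $\bv c=\bv b-\nabla\log P_*$ satisfies $\nabla\cdot(P_*\bv c)=0$, so it is
orthogonal to gradients. Since the pair forces form a gradient, we have
$\bra|\bv c|^2\ket=\sum_j\bra c_j\cdot(f(r_j)+u_j)\ket$. Hence
\begin{equation}
\bra|\bv c|^2\ket\le Cn ,
\label{cbound}
\end{equation}
however large the pair forces are.

Let $1_j$ indicate that some coordinate of $r_j$ is within $R+6$ of $\ell\Z$. The functions
$\psi$ and $P_*$ are unique, so they are invariant under common integer translations.
Averaging over these translations gives
\begin{equation}
\Bigl\bra\sum_j1_j(1+|c_j|)\Bigr\ket\le Cn/\ell .
\label{near}
\end{equation}

The time-reversed process is a diffusion with drift $\bv b-2\bv c$. Let $y$ be a smooth
function with periodic gradient, and let $Y(t)=y(\bv x(t))$ along the continuously lifted
path. We subtract the backward It\^o formula from the forward one, as in Ref.~\cite{LZ}.
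The Laplacians cancel, and
\begin{equation}
Y(t)-Y(0)=\tfrac12\mathcal M_t-\tfrac12(\mathcal M^*_S-\mathcal M^*_{S-t})
+\int_0^t\bv c\cdot\nabla y\,dt' .
\label{LZ}
\end{equation}
The forward and backward martingales $\mathcal M$ and $\mathcal M^*$ both have total
quadratic variation $2\int_0^S|\nabla y|^2dt$.

Let $\mathcal N_\epsilon(Y)$ be the largest number of non-overlapping intervals in $[0,S]$
over each of which $Y$ changes by at least $\epsilon$. It is invariant under time reversal,
and $\mathcal N_{3\epsilon}(Y_1+Y_2+Y_3)\le\sum_i\mathcal N_\epsilon(Y_i)$. For a continuous
martingale, each such interval contains one of the successive times at which the martingale
has moved by $\epsilon/2$. Thus $\E\mathcal N_\epsilon$ is at most $4\epsilon^{-2}$ times
the mean quadratic variation. From (\ref{LZ}),
\begin{equation}
\E\,\mathcal N_\epsilon(Y)\le C\,\E\int_0^S
\bigl(\epsilon^{-2}|\nabla y|^2+\epsilon^{-1}|\bv c\cdot\nabla y|\bigr)dt .
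\label{osc}
\end{equation}

\subsection{Recording the jumps}

Divide $[0,S]$ into steps of length $t_0$. We call a path \emph{regular} if no particle
moves by more than $\epsilon_0=\ell^{-d-1}$ within any step. We have
$\bra|\bv b|^2\ket\le Cn^3$. Using the second moment for the drift and the fourth moment
for the noise, the probability of an irregular path is at most
\[
C(S/t_0)\,t_0^2\,(n^3\epsilon_0^{-2}+n\epsilon_0^{-4}).
\]
We take for $t_0$ a fixed negative integer power of $\ell$ that makes this at most
$1/\ell$, and we put $\eta=\epsilon_0/(S/t_0+1)$.

On a regular path, let $\tilde r_j$ start in $[0,\ell)^d$ and follow the particle
continuously. At the end of each step, any coordinate outside $[-1,\ell+1]$ is shifted by
$\ell$ toward this interval. Then $\tilde r_j\in[-2,\ell+2]^d$ at all times.

To count the jumps, take a smooth staircase function that rises by one across each interval
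$[l\ell-1,l\ell+1]$, $l\in\Z$, and is constant elsewhere. Evaluate it on one lifted
coordinate of one particle. Between two successive jumps of that coordinate, it changes by
one. By (\ref{osc}) and (\ref{near}), the mean total number of jumps on regular paths is at
most $dn+CSn/\ell\le CSn/\ell$.

Fix a partition of $\R^d$ into cubes of side $\eta$. For an irregular path, the record $Z_1$
is a single special symbol. For a regular path, $Z_1$ lists the cubes containing all
$\tilde r_j(0)$ and $\tilde r_j(S)$. It also lists, for each jump, its time, particle and
vector, and the cube in which it lands. Each entry takes at most $\ell^C$ values. Such a
list with an end mark is a prefix code, so its entropy is at most
$C(1+\text{mean length})\log\ell$. Hence
\begin{equation}
H(Z_1)\le C(Sn/\ell)\log\ell .
\label{H1}
\end{equation}

\subsection{Recording the field}

Let $\zeta$ be the partition of unity used in (\ref{qdef}). Let $\tilde\zeta$ be smooth,
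equal to one on $[-1,1]^d$, and supported in $(-2,2)^d$. For $a\in\Z^d$, expand
$r\mapsto K(y-r)\tilde\zeta(r-a)$ in a Fourier series on $a+[-2,2]^d$. This gives
\begin{equation}
\Psi(y,t)=\sum_{a\in\Z^d}\ \sum_{\xi\in(\pi/2)\Z^d}K_{a,\xi}(y)\,Y_{a,\xi}(t),\qquad
Y_{a,\xi}=\sum_j\zeta(\tilde r_j-a)\,e^{{\rm i}\xi\cdot(\tilde r_j-a)} .
\label{fourier}
\end{equation}
The coefficients $K_{a,\xi}(y)$ decay faster than any power of $|\xi|$, uniformly in $a$ and
$y$. They vanish unless $a$ is within $R+2$ of $y$. For $y\notin(2,\ell-2)^d$, only points
$a\in[-3,\ell+3]^d\setminus(R+4,\ell-R-4)^d$ contribute.

Define $Q$ by $Q^{d+2}=\ell^{1/8}$. We call the real and imaginary parts of $Y_{a,\xi}$, for
these $a$ and for $|\xi|\le Q$, the \emph{modes}. The terms with $|\xi|>Q$ contribute at most
$C\delta$ to (\ref{fourier}), because $|Y_{a,\xi}|\le n$ and $Q$ is a positive power of
$\ell$. At any time, particle $j$ enters at most $CQ^d$ modes, and none unless $1_j=1$. Its
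contribution to each mode has gradient at most $CQ$.

On a regular path, we keep a register for each mode. It starts at the multiple of $\delta$
nearest to the mode. At the end of each step, after the jumps, it is reset to the nearest
multiple of $\delta$ if it differs from the mode by more than $2\delta$. Within a step, a mode
changes by at most $CnQ\epsilon_0\le\delta$. Every mode is therefore within $3\delta$ of its
register at all times.

Let $Z$ consist of $Z_1$ and, for regular paths, of the initial registers and the list of all
resets (time, mode and new value). Conditioned on any regular value of $Z$, the process has
properties (i) and (ii).

We now bound the number of resets. Between two successive settings of a register, either the
mode is affected by a jump, or its continuous part changes by at least $\delta$. To count the
second kind of event, condition on a regular value of $Z_1$. The jumps are then deterministic.
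Since $Z_1$ contains the initial and final cubes, the representatives $\tilde r_j$ are adapted
in both directions of time. By fact (c), the forward and backward drifts acquire terms
$\bv\beta$ and $\bv\beta^*$, each of mean energy at most $4H(Z_1)$.

Applying the two It\^o formulas between the jumps, we find that (\ref{LZ}) and (\ref{osc}) hold
for the continuous part of each mode, with $\bv c$ replaced by
$\bv c+(\bv\beta-\bv\beta^*)/2$. We sum over the modes, use $|\beta_j|\le1+|\beta_j|^2$, and
average over $Z_1$. By (\ref{near}) and (\ref{H1}), the mean number of these events is at most
\[
CQ^{d+2}\delta^{-2}\,\E\int_0^S\Bigl[\sum_j1_j(1+|c_j|)+|\bv\beta|^2+|\bv\beta^*|^2\Bigr]dt
\le CQ^{d+2}\delta^{-2}\,\frac{Sn}\ell\log\ell .
\]
The initial registers and the jumps add at most $CQ^dSn/\ell$ entries on average. The coding
bound gives
\begin{equation}
H(Z)\le CQ^{d+2}\delta^{-2}\,\frac{Sn}\ell(\log\ell)^2
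=CSn\,\ell^{-3/8}(\log\ell)^2\le CSn\delta .
\end{equation}

Finally, condition the stationary process on $Z$. By (\ref{cond}), the mean value of the
conditioned plans is at least $SG_{\ell,n}-H(Z)$. The irregular plan has probability at most
$1/\ell$, and its value is at most $CnS$ by (\ref{energy}). Since $|G_{\ell,n}|\le Cn$, some
regular value of $Z$ gives a plan of value at least $S(G_{\ell,n}-Cn\delta)$. This proves
Lemma 3.

\section{Particles that are not captured}
\label{appB}

We prove (\ref{rest}). The droplet is fixed, with $k=\rho A^d$ large, and $L$ is then taken
large. Note that $L^d/N_0\to(A+\sqrt A)^d$ and $N_0\le N/k$.

\emph{Their number.} The probability $\pi_{N_0}$ is at least the probability that a Poisson
process of intensity $\rho$ has $k$ points in each of the $N_0$ sets and $N-N_0-kN_0$ points in
the remainder. Each set has mean $k$ and gives a factor at least $1/(3\sqrt k)$. The remainder
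has mean $\rho L^d-kN_0\ge4N_0$, and the required number differs from this mean by
$N_0+o(N_0)$. By Stirling's formula, it gives a factor at least $e^{-CN_0}$. Hence
$\pi_{N_0}\ge e^{-CN_0\log k}$.

The torus contains $N_0$ unit cubes at mutual distances larger than $A+3$. Independent uniform
points $z_s$ occupy them one by one with probability $N_0!/L^{dN_0}\ge e^{-CN_0\log k}$. In this
event, $W=0$ and all $\theta_s=1$. The total mass of (\ref{marginal}), with respect to the
uniform probability for $\bv z$, is therefore at least $e^{\Gamma N_0-CN_0\log k}$.

There are $2^{N_0}$ sets $I$, and $\kappa_s\le e^\Gamma$ and $\pi_l\le1$. It follows that
$\bra e^{W+\Gamma(N_0-|I|)}\ket\le e^{CN_0\log k}$. By Jensen's inequality,
\begin{equation}
\bra W\ket+\Gamma\bra N_0-|I|\ket\le CN_0\log k .
\label{jensen}
\end{equation}
Also $kN_0/N\to[A/(A+\sqrt A)]^d\ge1-d/\sqrt A$. Since $\Gamma=(\log k)^2$, we obtain
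\begin{equation}
\bra N-k|I|\ket\le CN/\log k .
\label{number}
\end{equation}

\emph{Their forces.} These particles do not interact with captured ones. The sum of their
$|F_i|^2$ is at most $C$ times the sum, over unit cells, of the third power of their number in
the cell. For the tagged particles, this sum is at most $C(N_0+W)$. Given $(\bv z,I,J)$, the
free particles are independent, with intensity at most
\[
\frac{N-N_0-k|I|}{L^d-|I|A^d}\le2\rho .
\]
Here we used that the denominator is at least a fixed fraction of $L^d$. Their number in a cell
is thus binomial with bounded mean, and its third moment is at most $C$ times its mean. By
(\ref{jensen}) and (\ref{number}), the forces contribute at most $CN/\log k$.

\emph{The gradients.} We treat the four kinds of factors in $P_{I,J}$ separately.

First, by (\ref{q2}), the factors $q$ contribute at most $CN_0$.

Second, $|\nabla\chi|^2/\chi$ is bounded and is supported in a shell of volume $CA^{d-1}$. The
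factors $\chi$ thus contribute at most $CN_0A^{d-1}$ on the free particles. On a tagged particle
$s\in I$, they give $-\sum_i\nabla\log\chi(r_i-z_s)$, summed over the free particles. The terms
are conditionally independent, and they have mean zero because $\int\nabla\chi=0$. The same
bound therefore holds.

Third, consider the factors $\kappa_s$. The tagged particles with $\theta_s>0$ are more than
$A+2$ apart. Each tagged particle is therefore within $A+3$ of at most $C$ of them, and
\[
\Bigl|\sum_{s\in I}\nabla\log\kappa_s\Bigr|^2\le C\sum_{s\in I}|\nabla\log\kappa_s|^2 .
\]
Since $\pi_{l+1}\le\pi_l$, (\ref{marginal}) shows that the probability of $s\in I$, given
$\bv z$, is at most $\min(1,\kappa_s)$. From
$\nabla\kappa_s=2\Gamma\theta_s(1+\kappa_s)\nabla\theta_s$ and $\Gamma\theta_s^2\le\kappa_s$,
\[
\min(1,\kappa_s)\,|\nabla\log\kappa_s|^2\le16\,\Gamma^2|\nabla\theta_s|^2 .
\]
When $\theta_s>0$, the argument of $\vartheta$ is less than one. The Schwarz inequality and
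$|\nabla\omega_{A+2}|^2\le C\omega_{A+2}$ then bound $|\nabla\theta_s|^2$ by $C$ times the number
of tagged particles within $A+3$ of $z_s$. These numbers add up to at most $CN_0$ over the $s$
with $\theta_s>0$. The factors $\kappa_s$ thus contribute at most $C\Gamma^2N_0$.

Fourth, write $P_{I,J}=e^{-W}P'_{I,J}$. Integration by parts in $\bv z$ gives
$\bra|\nabla W|^2\ket=\bra\Delta W\ket+\bra\nabla W\cdot\nabla_{\bv z}\log P'_{I,J}\ket$. Hence
\[
\bra|\nabla W|^2\ket\le2\bra\Delta W\ket+\bra|\nabla_{\bv z}\log P'_{I,J}|^2\ket .
\]
The last term has just been estimated. The function $\Delta W$ is at most $C$ times the sum over
unit cells of the third power of the number of tagged particles, so $\Delta W\le C(N_0+W)$.

With (\ref{jensen}), the four contributions add up to at most
$CN_0(A^{d-1}+\Gamma^2+\log k)\le CN/\log k$. This proves (\ref{rest}).

\section{Concavity in the density}
\label{appC}

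Let $\rho_1\ne\rho_2$ and $0<\lambda<1$. For $\sigma=1,2$, Proposition 1 and (\ref{limit}) provide
droplets of density $\rho_\sigma$, arbitrarily large size, and rate
$\phi_\sigma\ge g(\rho_\sigma,h)-\epsilon$. Choose an integer $\ell_0$ divisible by both
$\lceil A_1\rceil$ and $\lceil A_2\rceil$. A cell of type $\sigma$ is a cube of side $\ell_0$
filled with copies of droplet $\sigma$ at spacing $\lceil A_\sigma\rceil$. These copies do not
interact. The cell holds $n_\sigma$ particles, and $\rho'_\sigma=n_\sigma/\ell_0^d$ is arbitrarily
close to $\rho_\sigma$. In particular, we may assume $n_1\ne n_2$.

A droplet can be restarted from its final position. We can therefore choose a common period $\tau$
in which both types move by whole numbers of cells. Let $d_\sigma$ be the number of cells traversed
in the first direction. Replacing $\tau$ by a multiple, we also make
\[
d_0=\frac{n_1d_1-n_2d_2}{n_1-n_2}
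\]
an integer. Fix an integer $m_0>|d_0|+|d_1|+|d_2|$.

On a torus of $M^d$ cells, fill $\lfloor\lambda M\rfloor$ consecutive layers perpendicular to the
first direction with type 1, and the others with type 2. Set aside $m_0$ layers on each side of each
of the two interfaces. All other cells evolve as droplets for one period. They arrive at cells of
their own type in the pattern shifted by $d_0$ layers.

Consider one row of cells at the interface with type 1 on the left. The number of places of the
shifted pattern that remain empty is
\[
n_1(m_0+d_0-d_1)+n_2(m_0+d_2-d_0)=m_0(n_1+n_2).
\]
This is exactly the number of particles set aside there, and the same holds at the other interface.
During the same period, we use (d) to transfer these particles, row by row, to the initial laws of
the missing droplets. The transfers and the interfaces affect $O(M^{d-1})$ particles. Each of them
has bounded energy and a bounded number of neighbors.

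The period can be repeated indefinitely. By (\ref{planupper}),
\[
G_{M\ell_0,N}\ge M^d[\lambda n_1\phi_1+(1-\lambda)n_2\phi_2]-O(M^{d-1}).
\]
With $\rho'=\lambda\rho_1'+(1-\lambda)\rho_2'$, the limit $M\to\infty$ gives
$\rho'g(\rho',h)\ge\lambda\rho'_1\phi_1+(1-\lambda)\rho_2'\phi_2$. We finally let
$\rho'_\sigma\to\rho_\sigma$ and $\epsilon\to0$. Since $g$ is continuous in the density,
$\rho\,g(\rho,h)$ is concave.

\end{document}
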